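\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ex}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ar}[1]{\mathsf{Area}(#1)}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Connectivity Periods of Dynamic Random Geometric Graphs\\ at Every Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'\i az, Mitsche and P\'erez-Gim\'enez computed the expected lengths of the connectivity and disconnectivity periods of a random geometric graph with moving vertices, when the radius lies in the critical window for connectivity. We remove this hypothesis. One formula gives the expected length of a connectivity period, up to a factor $1+o(1)$, for every radius $r=o(1)$, every speed and every interval between changes of direction. The expected number of isolated vertices in the critical formula is replaced by $n|I'(\lambda)|$, where $\lambda$ is asymptotically the average degree and $I$ is the exponential rate of the probability of connectivity. We prove that this rate exists and is continuously differentiable. The formula is explicit when the average degree tends to infinity or to zero.
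\end{abstract}

\section{Introduction}

A \emph{random geometric graph} has $n$ independent uniform points of the unit torus as its vertices, and an edge between any two of them at distance at most $r$. Put
\[
\lambda=-n\log(1-\pi r^2)\sim\pi r^2n,\qquad \mu=ne^{-\lambda}.
\]
Asymptotically, these are the average degree and the expected number of isolated vertices. In the critical window $\mu=\Theta(1)$ the graph is connected with probability $e^{-\mu}+o(1)$ \cite{Pen97,Pen03}. Penrose and Yang \cite{PY} describe the typical components when $\lambda$ and $\mu$ both diverge. Large deviations for component counts and other geometric functionals are studied in \cite{HO,HW}.

In the \emph{Random Walk} model of a mobile network, every vertex travels a distance $s$ per step and picks a new uniform direction every $m$ steps. For $\mu=\Theta(1)$, D\'\i az, Mitsche and P\'erez-Gim\'enez \cite{DMP} (see also \cite{DMP2}) proved that the lengths $L(\cC)$ and $L(\cD)$ of the connectivity and disconnectivity periods satisfy
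\begin{equation}\label{eq:old}
\ex L(\cC)\sim\frac1{1-\exp(-\mu(1-e^{-qn}))},\qquad \ex L(\cD)\sim(e^\mu-1)\,\ex L(\cC).
\end{equation}
Here $q$ is the probability that a given pair is adjacent at one step but not at the next. They suggested that other radii could be analysed as well. Later work on mobile geometric graphs treats detection, coverage and percolation times \cite{PSSS}, and the time for which two given vertices are connected \cite{DFK}. For the Random Waypoint model there are approximations of the mean connectivity period \cite{LHK}. We know of no earlier extension of \eqref{eq:old} beyond the critical window.

Our main result (Theorem~\ref{thm:main}) covers all $r=o(1)$, $s$ and $m$, which is the whole range for which the model is defined in \cite{DMP}. There is a continuously differentiable function $I$ such that the probability $f$ of connectivity satisfies $-\log f\sim nI(\lambda)$, and
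\[
\ex L(\cC)\sim\frac1{1-\exp\big(-n|I'(\lambda)|\,(1-e^{-8srn/\pi})\big)},\qquad
\ex L(\cD)=\Big(\frac1f-1\Big)\ex L(\cC).
\]
We have $n|I'(\lambda)|\sim\mu$ when $\lambda\to\infty$. Thus the first formula in \eqref{eq:old} holds as soon as the average degree diverges, although connectivity may then be very unlikely. For $\lambda\to0$ that formula fails, and the correct exponent is $8sn/(\pi^2r)$. Below the critical window we also show that $L(\cC)$ is asymptotically geometric if directions persist long enough (Corollary~\ref{cor:law}).

Inside the window our result agrees with \eqref{eq:old}. However, $q\sim8sr/\pi$ for $s=o(r)$, which is twice the value given in \cite{DMP}; see \eqref{eq:q}. The case-by-case evaluation in the main theorem of \cite{DMP}, which has $4srn/\pi$ in place of $\mu(1-e^{-8srn/\pi})$, should be corrected accordingly.

As in \cite{DMP}, the problem reduces to two consecutive steps. The new difficulty is that below the window we must condition on a rare global event. For $\lambda\to\infty$ we show that this conditioning is locally almost invisible, and then adapt the empty-region and moment arguments of \cite{Pen97,DMP}. For $\lambda=O(1)$ we count bridges of length close to $r$, and identify their density with a derivative of $I$ in the spirit of Russo's formula. This part borrows the idea of a pattern theorem \cite{Kes,Mad} and the gluing construction of thermodynamic limits \cite{Rue}. Long steps are reduced to short ones by a Fourier comparison of the kind used for noise sensitivity \cite{BKS}.

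Limits are taken as $n\to\infty$, and a.a.s.\ means with probability $1-o(1)$. We pass to subsequences freely, so any parameter may be assumed to converge in $[0,\infty]$. The letters $c$ and $K$ denote positive constants that may change from line to line.

\section{Static Properties}\label{sec:static}

Let $\cX=(X_1,\dots,X_n)$ be the random points and $G=G(\cX;r)$ their graph, where $r=o(1)$. Write $\cC$ for the event that $G$ is connected, $\cD$ for its complement, and $f=f(r)=\pr(\cC)$. The disc with centre $x$ and radius $\rho$ is $B(x,\rho)$. We tessellate the torus into equal square \emph{cells} of side between $r/40$ and $r/20$. A cell has diameter less than $r/10$, and points in touching cells are adjacent.

We begin with $\lambda\to\infty$. A \emph{patch} is a union $R$ of $O(1)$ squares made of cells, each of side $\Theta(r)$, at mutual distance at least $10r$. Let $\xi$ record the labels and positions of the vertices in $R$, and let $|\xi|$ be their number. Call $\xi$ \emph{admissible} if each square contains a vertex. Call it \emph{good} if, in addition, $|\xi|\le2n\,\ar R$ and each component of $G(\xi;r)$ has a vertex in a cell touching the boundary of $R$.

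\begin{lem}\label{lem:patch}
Assume that $\lambda\to\infty$. Uniformly over admissible $\xi$,
\[
\pr(\cC\mid\xi)\le(1+o(1))\,e^{|\xi|/\lambda^2}f .
\]
Uniformly over good $\xi$, we have $\pr(\cC\mid\xi)\sim f$.
\end{lem}

\begin{proof}
If $\lambda/\log n\to\infty$, then a.a.s.\ all cells are occupied, so $f\to1$. Given a good $\xi$, a.a.s.\ all cells outside $R$ are occupied. Both claims follow. Assume from now on that $\lambda=O(\log n)$.

The \emph{collar} of a square consists of the $40$ layers of cells around it. For $n/2\le j\le n$, take $j$ independent uniform points outside $R$. Add to their graph one extra vertex for each square, adjacent to all points in its collar. Let $\cA$ be the event that the resulting graph is connected, and put $g_j=\pr_j(\cA)$. Contracting the vertices in each square shows that
\begin{equation}\label{eq:g}
\pr(\cC\mid\xi)\le g_{n-|\xi|}\qquad\text{for admissible $\xi$ with $|\xi|\le n/2$.}
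\end{equation}

\step{Part 1: rough bounds.} The event $\cA$ holds if all cells outside $R$ are occupied. Comparison with a Poisson sample of mean size $j/2$ gives
\[
g_j\ge\exp(-ne^{-c\lambda})-e^{-cn}\ge\tfrac12\exp(-ne^{-c\lambda}).
\]
A cell outside $R$ is \emph{poor} if it holds at most one point. A cell is \emph{safe} if it is at distance more than $2r$ from $R$, from the collars and from all poor cells. Adding or deleting a point in a safe cell preserves $\cA$, since all cells within distance $r$ of that point remain occupied.

Put $t=\lceil n\lambda^{-5}\rceil$. There are $e^{O(t\log\lambda)}$ sets of $\Theta(t)$ cells, and each holds $\Theta(t\lambda)$ points on average. By Chernoff's bounds, except with probability $e^{-ct\lambda}=o(\lambda^{-3}g_j)$, there are fewer than $t$ poor cells and the $O(t)$ unsafe cells hold at most $t\lambda^2$ points. Call such a sample \emph{typical}. Its unsafe cells contain a fraction $O(\lambda^{-3})$ of the area and of the points.

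\step{Part 2: dependence on $j$.} In a typical sample satisfying $\cA$, adding a uniform point or deleting a random point preserves $\cA$ with probability $1-O(\lambda^{-3})$. Hence $g_{j+1}/g_j=1+O(\lambda^{-3})$, and
\begin{equation}\label{eq:greg}
g_{n-k}=g_n\exp(O(k\lambda^{-3}))\qquad(0\le k\le n/2).
\end{equation}

\step{Part 3: the collars.} Let $N_Q$ be the number of points in a collar cell $Q$. A point added in $Q$ is adjacent to an extra vertex, so
\[
g_j\ge\pr_j(\cA,\,N_Q=1)\ge j\,\ar Q\,\pr_{j-1}(\cA,\,N_Q=0)
\ge c\lambda\,\pr_j(\cA,\,N_Q=0,\,\text{typical}).
\]
Thus, given $\cA$, a.a.s.\ all collar cells are occupied. When this happens and $\xi$ is good, $G$ is connected. With \eqref{eq:g} and \eqref{eq:greg} we get $\pr(\cC\mid\xi)\sim g_n$ for good $\xi$. Since $\xi$ is a.a.s.\ good, $f\ge(1-o(1))g_n$.

This proves the first claim for $|\xi|\le n/2$. For $|\xi|>n/2$ it is trivial, because $e^{|\xi|/\lambda^2}f\ge1$.

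Finally, Part 1 with $R=\emptyset$ shows that the expected fraction of empty cells given $\cC$ is $o(1)$. By translation invariance, $\xi$ is a.a.s.\ admissible given $\cC$. Since $|\xi|$ is binomial with mean $O(\lambda)$,
\[
(1-o(1))f\le g_n\,\ex e^{K|\xi|/\lambda^3}+\pr(|\xi|>n/2)=(1+o(1))g_n .
\]
So $f\sim g_n$, which gives the second claim.
\end{proof}

For the rest of this section $\lambda=O(1)$, and constants may depend on a bound for $\lambda$. We rescale so that the radius is $1$ and the torus has side $\ell=1/r$. Thus $\ell^2\ge cn$.

The \emph{measure} $|\cA|$ of a family $\cA$ of $k$-point sets is the volume of the corresponding set of ordered tuples, divided by $k!$. Let $Z_n=Z_n(\ell)$ be the measure of the connected $n$-sets, so that $f=n!\,Z_n/\ell^{2n}$. We often use the following double counting. Suppose that each $\omega\in\cA$ has a family of $k$-sets $\zeta$, of measure at least $a$, with $\omega\cup\zeta\in\cB$. If each member of $\cB$ arises from at most $b$ such pairs $(\omega,\zeta)$, then
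\begin{equation}\label{eq:count}
a|\cA|\le b|\cB|.
\end{equation}

We also need that \emph{a cell contains at most $K_0$ cut vertices of a connected set}, for an absolute integer constant $K_0$. Indeed, the points of a cell form a clique. So each cut vertex $x$ in the cell has a neighbour $y_x$ that $x$ separates from the rest of the cell. The points $y_x$ are distinct and pairwise non-adjacent, and they lie in a disc of radius $2$.

\begin{lem}\label{lem:Z}
For large $n$:
\begin{enumerate}
\item[(a)] $c^n\le Z_n/\ell^2\le K^n$;
\item[(b)] $Z_{n+k}\le e^{o(n)}K^kZ_n$, uniformly for $0\le k\le n$;
\item[(c)] $c\le Z_{n+1}/Z_n\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Cayley's formula, the connected $k$-sets that meet a region of area $a$ have measure at most $ak^{k-1}\pi^{k-1}/k!\le a(\pi e)^k$. This gives the upper bound. For the lower bound, spread the points evenly over a path of between $cn$ and $n$ cells. These sets have measure at least $c^n$. The path has at least $\ell^2$ translates, and each set is counted by at most $n$ of them.

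(b) A minimal spanning tree has maximum degree at most $6$. Root it, and consider the subtrees formed by a vertex and all its descendants. A minimal such subtree with more than $k$ vertices contains another with between $k/6$ and $k$ vertices. Remove the latter, and repeat with the number of points still to be removed. After $O(\log n)$ rounds we have removed exactly $k$ points, and the rest is connected. Each removed piece is connected and meets the $1$-neighbourhood of what remains, which has area at most $2\pi n$. Apply the bound from (a) to each piece and sum over the sizes of the pieces. This gives $Z_{n+k}\le n^{O(\log n)}(\pi e)^kZ_n$.

(c) The cells occupied by a connected set form a connected set in a graph of bounded degree. So the connected $n$-sets that occupy at most $\delta n$ cells have measure at most $\ell^2K^n(\delta n)^n/n!$. By (a), this is $o(Z_n)$ for small $\delta$. Adding a point in an occupied cell and using \eqref{eq:count}, we get $cnZ_n\le(n+1)Z_{n+1}$.

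For the upper bound, call a cell \emph{crowded} if it holds more than $K_0$ points. Put $k=\lfloor\delta n\rfloor$, and let $\cA$ consist of the connected $n$-sets with at most $k$ points in crowded cells. Such a set has at least $n/(2K_0)$ occupied cells that are not crowded. Choose $k$ of them and add $K_0$ points to each. These choices have measure at least $(c/\delta)^k$. The new set has at most $(2K_0+1)k$ points in crowded cells, and they include all added points. By \eqref{eq:count} and (b),
\[
(c/\delta)^k|\cA|\le2^{(2K_0+1)k}Z_{n+K_0k}\le e^{o(n)}K^kZ_n ,
\]
where $c$ and $K$ do not depend on $\delta$. So $|\cA|=o(Z_n)$ for small $\delta$. Every other connected $n$-set has at least $k/(K_0+1)$ points that are not cut vertices. Deleting one gives $cnZ_n\le\pi nZ_{n-1}$.
\end{proof}

\begin{lem}\label{lem:limit}
There is a function $\sigma:(0,\infty]\to\mathbb R$, concave on $(0,\infty)$ and bounded on $[1,\infty]$, such that $n^{-1}\log(Z_n(\ell)/\ell^2)\to\sigma(v)$ whenever $\ell^2/n\to v$.
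\end{lem}

\begin{proof}
Finiteness and boundedness will follow from Lemma~\ref{lem:Z}(a).

\step{Case 1 ($v<\infty$).} The factor $\ell^2$ is negligible. Let $\overline\sigma(v)$ and $\underline\sigma(v)$ be the supremum and infimum of the possible subsequential limits. Existence and concavity both follow once we show that
\begin{equation}\label{eq:concave}
\underline\sigma(\theta_1v_1+\theta_2v_2)\ge\theta_1\overline\sigma(v_1)+\theta_2\overline\sigma(v_2)
\qquad(\theta_i>0,\ \theta_1+\theta_2=1).
\end{equation}
Cut a torus open into a square, and add a point to each cell within distance $1$ of the boundary. A connected set becomes a \emph{framed} set, meaning that it is connected in the plane and meets all boundary cells. Only $O(\ell)=o(n)$ points were added, so by \eqref{eq:count} we lose at most a factor $e^{o(n)}$ in measure. Hence, for $\delta>0$ and $i=1,2$, we can fix $n_i$ and $\ell_i$ with $\ell_i^2/n_i\le(1+\delta)v_i$ such that the framed $n_i$-sets in a square of side $\ell_i$ have measure at least $\exp(n_i(\overline\sigma(v_i)-\delta))$.

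Now let $\ell^2/n\to\theta_1v_1+\theta_2v_2$. For large $n$ we can pack $\lfloor(1-2\delta)\theta_in/n_i\rfloor$ squares of side $\ell_i$, for $i=1,2$, in rows with connected union. Placing a framed set in each square gives a connected set. By Lemma~\ref{lem:Z}(c), the missing $2\delta n+O(1)$ points cost a factor $e^{-O(\delta n)}$. Letting $\delta\to0$ proves \eqref{eq:concave}.

\step{Case 2 ($v=\infty$).} Let $A_k$ be $1/k!$ times the volume of the tuples $(x_2,\dots,x_k)$ in the plane for which $\{0,x_2,\dots,x_k\}$ is connected. Equivalently, $A_k$ is the measure of the connected $k$-sets with a prescribed leftmost point. A connected set in the torus lifts to the plane along a spanning tree, so $Z_n/\ell^2\le A_n$. It suffices to prove, for each fixed $k$, that
\begin{equation}\label{eq:helix}
\liminf n^{-1}\log(Z_n/\ell^2)\ge k^{-1}\log(A_k/16).
\end{equation}

Consider the line $y=\theta x$ with $\theta=10k/\ell\to0$. Start with a point at the origin and append $j=\lfloor(n-1)/k\rfloor$ connected blocks of $k$ points, as follows. Suppose that the current rightmost point is on or above the line. Put the leftmost point of the next block at an offset in $(0,\frac12)\times(-\frac12,-\frac14)$ from it, and use a block whose rightmost point is no higher than its leftmost point. If the current point is below the line, use the mirror image of this rule. The choices for each block have measure at least $A_k/16$.

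By induction, the rightmost points stay within vertical distance $k$ of the line. So the whole set lies in the strip $\{0\le x\le n,\ |y-\theta x|\le2k\}$. This strip projects injectively to the torus, since $\theta n+4k<\ell$ and $\theta\ell>4k$. The blocks can be recovered by sorting the abscissae. With $n'=jk+1$ we obtain $n'Z_{n'}/\ell^2\ge(A_k/16)^j$, and Lemma~\ref{lem:Z}(c) gives \eqref{eq:helix}.
\end{proof}

Write $\ex_\cC$ for expectation given $\cC$. The \emph{length} of a pair of vertices is the distance between them.

\begin{lem}\label{lem:corr}
Let $J,J'\subset[0,20]$ be intervals of lengths $h,h'$. Given $\cC$:
\begin{enumerate}
\item[(a)] the expected number of pairs with length in $J$ is $O(nh)$;
\item[(b)] the expected number of triples of distinct vertices $i,j,k$ such that $ij$ has length in $J$ and $ik$ has length in $J'$ is $O(nhh')$;
\item[(c)] for $h\le1/10$, the expected number of bridges with length in $[1-h,1]$ is at least $cnh$.
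\end{enumerate}
\end{lem}

\begin{proof}
Let $N_Q$ count the points in a cell $Q$, and fix an integer $M$. If $N_Q\ge2(M+K_0)$, there are at least $(N_Q/2)^M$ ways to delete $M$ points of $Q$ in succession while keeping the set connected. Afterwards $Q$ is still occupied. By translation invariance, a uniform connected set of $n+O(1)$ points occupies $Q$ with probability $O(n/\ell^2)$. Double counting and Lemma~\ref{lem:Z}(c) therefore give
\begin{equation}\label{eq:mom}
\ex_\cC N_Q^M=O(n/\ell^2).
\end{equation}

For $k\in\{2,3\}$, the intensity of ordered $k$-tuples at $(x_1,\dots,x_k)$, given $\cC$, is
\[
Z_n^{-1}\big|\{\omega:\ |\omega|=n-k,\ \omega\cup\{x_1,\dots,x_k\}\text{ is connected}\}\big| .
\]
Suppose that all $x_i$ lie in $B(x_1,20)$, and let $Q_1,\dots,Q_M$ be the cells meeting $B(x_1,21)$. Adding a point to each $Q_i$ makes any such $\omega$ connected. So the intensity is at most $KZ_{n-k+M}/Z_n$ times the mean of $\prod_iN_{Q_i}$ over connected $(n-k+M)$-sets. By H\"older's inequality, \eqref{eq:mom} and Lemma~\ref{lem:Z}(c), this is $O(n/\ell^2)$. Integration gives (a) and (b).

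For (c), fix a point $x$. The \emph{ring} consists of the $M$ cells that meet $B(x,6)\setminus B(x,3)$. Take a uniform connected set of $n-M-2$ points. The mean number of points in $B(x,5)$ is $\Theta(n/\ell^2)$, and the second moment of the number in $B(x,7)$ is $O(n/\ell^2)$. So, with probability at least $cn/\ell^2$, the first disc is occupied and the second holds at most $K$ points.

Move the points of $B(x,5)$ into one fixed ring cell inside that disc. This loses at most a constant factor in measure. Add a point to each ring cell. Then add a point $y$ at distance between $2.4$ and $2.5$ from $x$, and a point $z\in B(x,1.8)$ at distance between $1-h$ and $1$ from $y$. These choices have measure at least $ch$. The new $n$-set is connected, $y$ is the only neighbour of $z$, and $B(x,7)$ holds $O(1)$ points. By \eqref{eq:count} and Lemma~\ref{lem:Z}(c), the disc $B(x,3)$ contains a bridge of the required length with conditional probability at least $chn/\ell^2$. Now integrate over $x$.
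\end{proof}

We next find a product structure in the pairs of length close to $1$. Fix a small $\epsilon>0$. Constants in $O(\cdot)$ will not depend on $\epsilon$, while $o(\cdot)$ refers to fixed $\epsilon$.

A pair is \emph{near} if its length lies in $[1-\epsilon,1+\epsilon]$. For each near pair that is disjoint from all other near pairs, move its endpoints to distance $1$, keeping its midpoint and direction. Leave all other vertices in place, and call the resulting positions $\bar X_i$. One of these disjoint near pairs is \emph{clean} if $|d(\bar X_i,\bar X_k)-1|>2\epsilon$ for each $i$ in the pair and each $k$ outside it.

Each vertex moves by at most $\epsilon/2$. So if a near pair is not clean, some third vertex is at distance in $[1-3\epsilon,1+3\epsilon]$ from one of its endpoints. By Lemma~\ref{lem:corr}(b), for any interval $J$ of length $h$,
\begin{equation}\label{eq:unclean}
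\ex_\cC\,\#\{\text{near pairs that are not clean and have length in }J\}=O(\epsilon nh).
\end{equation}

Let $\cF$ record the set of clean pairs, their midpoints and directions, and the positions of all other vertices. Changing the lengths of clean pairs within $[1-\epsilon,1+\epsilon]$ preserves the set of near pairs and the points $\bar X_i$, hence also $\cF$. It does not affect the adjacency of any other pair. In polar coordinates, it follows that \emph{given $\cF$, the lengths of the clean pairs are independent, with density $x/(2\epsilon)$ on $[1-\epsilon,1+\epsilon]$}.

Call a clean pair \emph{open} if it is an edge, and \emph{closed} otherwise. Given $\cF$, the clean pairs are open independently with probability $p=\frac12-\frac\epsilon4$. Let $Y$ be the number of open clean pairs that are bridges of $G$.

For a set $\Delta$ of clean pairs, fix the states outside $\Delta$. Consider the subsets $M\subset\Delta$ such that opening $M$ and closing $\Delta\setminus M$ gives a connected graph. We call $\Delta$ \emph{ambiguous} if there are at least two minimal such subsets.

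\begin{lem}\label{lem:amb}
Given $\cC$, the expected number of ambiguous sets of size $k\ge2$ is at most
\[
\frac{K(3n)^k}{(k-2)!\,\log n}.
\]
\end{lem}

\begin{proof}
A \emph{$2$-cut} of a connected graph is a pair of non-bridges whose removal disconnects it. Being equal or forming a $2$-cut is an equivalence relation on non-bridges, since it means lying on exactly the same cycles. Removing $j\ge2$ equivalent edges leaves $j$ components, which these edges join cyclically. We restrict the relation to clean pairs.

For a connected graph $H$ and a vertex $x$, let $\Phi_H(x)=\sum_e1/|S_e(x)|$. Here $e$ runs over the bridges, and $S_e(x)$ is the component of $x$ in $H-e$. Each bridge contributes $2$ to $\sum_x\Phi_H(x)$, so this sum is at most $2n$.

Consider a class $e_1,\dots,e_j$ of $G$. Let its components have sizes $w_1,\dots,w_j$, where $e_i$ joins components $i$ and $i+1$ modulo $j$. In $G-e_i$ all other edges of the class are bridges. If $x_i$ is the endpoint of $e_i$ in component $i+1$, the Cauchy--Schwarz inequality gives
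\[
\sum_{i=1}^j\Phi_{G-e_i}(x_i)\ge\sum_{a=1}^{j-1}\sum_{i=1}^j\frac1{w_{i+1}+\dots+w_{i+a}}
\ge\sum_{a=1}^{j-1}\frac{j^2}{an}\ge\frac{j^2\log j}n .
\]
Given $\cF$, closing a clean pair $e$ maps the connected states in which $e$ is an open non-bridge bijectively to the connected states in which $e$ is closed. Since the clean pairs are disjoint,
\[
\frac1n\,\ex_\cC\sum_{\text{classes}}j^2\log j
\le\frac p{1-p}\,\ex_\cC\sum_{xy\text{ closed}}\big(\Phi_G(x)+\Phi_G(y)\big)\le2n .
\]
Classes with $j\le\sqrt n$ contribute at most $n^{3/2}$ to $\sum j^2$. Hence the expected number of clean $2$-cuts given $\cC$ is $O(n^2/\log n)$.

Now let $\Delta$ be ambiguous, and contract all edges outside $\Delta$. The minimal subsets are the spanning trees of the resulting multigraph. Add to one of them a new edge taken from another. This state of $\Delta$ makes the graph connected, with a $2$-cut inside $\Delta$. Given $\cF$ and the states outside $\Delta$, it has probability at least $3^{-k}$. Therefore
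\[
\pr(\Delta\text{ is ambiguous}\mid\cF)\le3^k\,\pr(\cC,\ \Delta\text{ contains a $2$-cut}\mid\cF).
\]
Each $2$-cut lies in at most $n^{k-2}/(k-2)!$ sets $\Delta$. Sum over $\Delta$, take expectations and divide by $f$.
\end{proof}

We can now identify the density of clean bridges. For $x>0$, define
\begin{equation}\label{eq:I}
I(x)=1+\log(\pi/x)-\sigma(\pi/x).
\end{equation}

\begin{thm}\label{thm:static}
The function $I$ is continuously differentiable, with $I>0$ and $I'<0$. As $x\to0$, we have $I(x)\sim\log(1/x)$ and $|I'(x)|\sim1/x$. If $\lambda$ converges in $[0,\infty)$, then $-\log f\sim nI(\lambda)$ and
\begin{equation}\label{eq:Y}
\frac{\ex_\cC Y}{\epsilon n}=2\lambda|I'(\lambda)|+O\big(\epsilon\log(1/\epsilon)\big)+o(1).
\end{equation}
\end{thm}

\begin{proof}
Let $\ell^2/n\sim\pi/\lambda\to v\in(0,\infty]$. Put $y_n=\ex_\cC Y/(\epsilon n)$ and $\eta=\pm\epsilon^2$. We compare $f$ with $f_\eta=f((1+\eta)r)$.

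For $0\le k\le n$, let $\Omega_k$ be the event that the graph of radius $1+\eta$ can be made connected by adding at most $k$ edges of length at most $1$. It then also becomes connected if we add one point to each cell containing the midpoint of such an edge. By \eqref{eq:count} and Lemma~\ref{lem:Z}(b), applied at radius $1+\eta$,
\[
\pr(\Omega_k)\le e^{o(n)}f_\eta\sum_{j\le k}K^j\binom{n+j}j\le e^{o(n)+\psi(k)}f_\eta,
\qquad \psi(k)=K'k\log(en/k),
\]
for a constant $K'$. The function $\psi$, with $\psi(0)=0$, is increasing and concave on $[0,n]$.

Let $U$ be the minimum of $n$ and the number of non-clean pairs with length in $(1+\eta,1]$. It is determined by $\cF$, and $\ex_\cC U=O(\epsilon^3n)$ by \eqref{eq:unclean}. Given $\cF$, a clean pair has length at most $1+\eta$ with probability $p_\eta=p+(2\eta+\eta^2)/(4\epsilon)$. Let $N_o$ and $N_c$ count the open and the closed clean pairs, and let
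\[
W=\Big(\frac{p_\eta}p\Big)^{N_o}\Big(\frac{1-p_\eta}{1-p}\Big)^{N_c}.
\]
Then $\ex(W1_\cC\mid\cF)$ is the conditional probability that the non-clean edges of $G$, together with the clean pairs of length at most $1+\eta$, form a connected graph. This event implies $\Omega_U$. Hence
\begin{equation}\label{eq:tilt}
f\,\ex_\cC\big(We^{-\psi(U)}\big)\le\sum_{k=0}^ne^{-\psi(k)}\pr(\Omega_k)\le e^{o(n)}f_\eta .
\end{equation}

We have $\log W=(\eta/\epsilon)(N_o-N_c)+O(\epsilon^2)(N_o+N_c)$, and $\ex_\cC(N_o+N_c)=O(\epsilon n)$ by Lemma~\ref{lem:corr}(a). The bijection used in Lemma~\ref{lem:amb} gives $\ex_\cC(N_o-Y)=\frac p{1-p}\ex_\cC N_c$. So $\ex_\cC(N_o-N_c)=\ex_\cC Y+O(\epsilon^2n)$. Jensen's inequality in \eqref{eq:tilt} now yields
\begin{equation}\label{eq:lower}
n^{-1}\log(f_\eta/f)\ge\eta y_n-O\big(\epsilon^3\log(1/\epsilon)\big)-o(1).
\end{equation}

Suppose that $v<\infty$, and let $a$ be the slope of any supporting line of $\sigma$ at $v$. By Lemma~\ref{lem:limit}, the left side of \eqref{eq:lower} tends to
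\[
2\log(1+\eta)+\sigma\big(v(1+\eta)^{-2}\big)-\sigma(v)\le2(1-av)\eta+O(\eta^2).
\]
Using both signs of $\eta$, we get $y_n=2(1-av)+O(\epsilon\log(1/\epsilon))+o(1)$. As $\epsilon$ is arbitrary, $a$ is unique. Thus $\sigma$ is differentiable, and by concavity it is continuously differentiable. Lemma~\ref{lem:corr}(c) and \eqref{eq:unclean} give $y_n\ge c-O(\epsilon)$, so $1-v\sigma'(v)>0$. For $x=\pi/v$ we have $1-v\sigma'(v)=-xI'(x)$. This proves that $I'<0$, and it proves \eqref{eq:Y}. By Stirling's formula, $-n^{-1}\log f\to I(x)$. So $I$ is non-negative and strictly decreasing, hence positive.

Since $\sigma$ is concave and bounded on $[1,\infty)$, we have $0\le v\sigma'(v)\le2(\sigma(v)-\sigma(v/2))\to0$ as $v\to\infty$. Together with \eqref{eq:I}, this gives the asymptotics as $x\to0$.

Finally, let $v=\infty$. The left side of \eqref{eq:lower} tends to $2\log(1+\eta)$, which gives \eqref{eq:Y} as before. By Lemma~\ref{lem:Z}(a), $-\log f=(n-1)\log(\ell^2/n)+O(n)\sim n\log(1/\lambda)$.
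\end{proof}

\section{Dynamic Properties}\label{sec:dynamic}

We return to the unit torus. Let $s=s(n)>0$, and let $m=m(n)$ be a positive integer. The vertices start independent and uniform, and each moves a distance $s$ per step. At every multiple of $m$, all vertices choose new independent uniform directions.

This process is invariant under time shifts by multiples of $m$. We make it stationary by shifting time by an independent uniform element of $\{0,\dots,m-1\}$, so that periods starting at all phases are counted. Let $G_t$ be the graph at time $t$, and let $\cC_t$ and $\cD_t$ be the events that it is connected and disconnected.

Conditional on $\cD_0\wedge\cC_1$, let $L(\cC)$ be the number of consecutive steps, starting at time $1$, at which the graph is connected. Define $L(\cD)$ symmetrically. The first lemma is a form of Kac's formula, also used in \cite{DMP}.

\begin{lem}\label{lem:kac}
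Let $F(t)=\pr(\cC_1\wedge\dots\wedge\cC_t\mid\cC_0)$. Then
\[
\pr(L(\cC)>t)=\frac{F(t)-F(t+1)}{1-F(1)},\qquad
\ex L(\cC)=\frac1{\pr(\cD_1\mid\cC_0)},\qquad
\ex L(\cD)=\frac{1-f}f\,\ex L(\cC).
\]
\end{lem}

\begin{proof}
At the changes of direction, the positions perform a random walk on the $2n$-dimensional torus. Its eigenvalue at the character $(k_1,\dots,k_n)\in(\mathbb Z^2)^n$ is $\prod_iJ_0(2\pi ms|k_i|)$, where $J_0$ is the Bessel function. This has modulus less than $1$ unless all $k_i$ vanish, so the walk is ergodic. Since $0<f<1$, almost surely no period is infinite, and $F(t)\to0$ as $t\to\infty$.

By stationarity, $\pr(\cD_0\wedge\cC_1\wedge\dots\wedge\cC_{t+1})=f\,(F(t)-F(t+1))$. This gives the first identity, and summing over $t\ge0$ gives the second. The third follows in the same way, since $\pr(\cC_0\wedge\cD_1)=\pr(\cD_0\wedge\cC_1)$.
\end{proof}

It remains to study one step. Let $V_1,\dots,V_n$ be independent uniform vectors of length $s$, independent of $\cX$. We use four \emph{perturbations} $G'$ of $G$:
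\begin{itemize}
\item the \emph{walk} is the graph of the points $X_i+V_i$;
\item the \emph{lazy walk} is the same, after each $V_i$ is independently replaced by $0$ with probability $2/3$;
\item the \emph{intersection} consists of the edges common to $G$ and the walk;
\item the \emph{shrinking} is $G(\cX;r-4s/\pi^2)$.
\end{itemize}
For the walk, $(G,G')$ has the law of $(G_0,G_1)$. In all cases $G(\cX;r-2s)\subset G'\subset G(\cX;r+2s)$. Write $\cC'$ and $\cD'$ for the events that $G'$ is connected and disconnected, and put
\[
\gamma=8srn/\pi .
\]

Let $q_i$ be the probability, given $X_i$ and $V_i$, that a given other vertex is adjacent to $i$ in $G$ but not in $G'$. It depends only on $|V_i|$. Let $q=\ex q_i$. For $|w|=o(r)$, the set $B(0,r)\setminus B(w,r)$ has area $(2+o(1))r|w|$. For the walk, $\ex|V_1-V_2|=\frac1{2\pi}\int_0^{2\pi}2s\sin(\theta/2)\,d\theta=4s/\pi$. Hence, for $s=o(r)$ and large $n$,
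\begin{equation}\label{eq:q}
\gamma/4\le nq_i\le\gamma\quad\text{for the lazy walk},\qquad
nq_i\sim\gamma\quad\text{for the other perturbations.}
\end{equation}
Indeed, the two values of $q_i$ for the lazy walk are asymptotic to $\frac23sr$ and $(\frac43+\frac8{3\pi})sr$.

\begin{lem}\label{lem:fourier}
Let $\pr_s$ refer to the walk with step $s$, and $\pr^*_{s_0}$ to the lazy walk with step $s_0\le s$. Then
\[
|\pr_s(\cC'\mid\cC)-f|\le\pr^*_{s_0}(\cC'\mid\cC)-f .
\]
\end{lem}

\begin{proof}
Let $a_k$ be the Fourier coefficients of $1_\cC$ on the $2n$-dimensional torus. Then
\[
\pr_s(\cC\wedge\cC')-f^2=\sum_{k\ne0}|a_k|^2\prod_iJ_0(2\pi s|k_i|).
\]
The same holds for the lazy walk with $J_0$ replaced by $(2+J_0)/3$. The function $J_0$ decreases up to its first zero, and $|J_0|<1/2$ from there on. So $|J_0(y)|\le(2+J_0(x))/3$ whenever $0\le x\le y$, and we can compare the sums term by term.
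\end{proof}

We first treat short steps with $\lambda\to\infty$. Let $N$ be the number of isolated vertices of $G'$, and put $\rho=r-2s$. If $\gamma=O(1)$, then $s=o(r)$ and $(1-\pi\rho^2)^n=O(e^{-\lambda})$. Consequently, for fixed $a\ge1$, a region of area at least $a\pi\rho^2$ is avoided by $n-O(1)$ uniform points with probability $O(e^{-a\lambda})$.

\begin{lem}\label{lem:big}
If $\lambda\to\infty$ and $\gamma=O(1)$, then $\pr(\cD'\wedge N=0\mid\cC)=o(\mu\gamma)$ for each perturbation.
\end{lem}

\begin{proof}
On this event, some edge of $G$ joins two components of $G'$, each with at least two vertices. Its length lies in $(\rho,r]$. Fix $X_1$ and $X_2$ at such a distance. We shall find an event $\cW$ that holds whenever $12$ is such an edge, depends only on the positions in $B(X_1,20r)$, and has conditional probability $o(e^{-\lambda})$.

For $x\in\{X_1,X_2\}$, let $S_x$ be the set of unperturbed positions of the $G'$-component of $x$. Let $d_x>0$ be the largest distance from $x$ to a point of $S_x$. Every vertex within distance $\rho$ of $S_x$ belongs to $S_x$.

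\step{Case 1 (some $d_x\le\rho/8$).} Let $y\in S_x$ be at distance $d=d_x$ from $x$. The region $(B(x,\rho)\cup B(y,\rho))\setminus B(x,d)$ is empty. Its area is at least $\pi\rho^2+\rho d-\pi d^2\ge\pi\rho^2+\rho d/2$. The probability that some vertex $y$ defines such an empty region is
\[
O(e^{-\lambda})\,n\int_0^\infty u\,e^{-n\rho u/3}\,du=O(e^{-\lambda}/\lambda).
\]

\step{Case 2 (some $d_x\in(\rho/8,8r]$).} Let $y,z\in S_x$ realise the diameter of $S_x$. Then $S_x$ lies in the strip between the perpendiculars to $yz$ at $y$ and $z$. The open half-discs of radius $\rho$ at $y$ and $z$ outside the strip are empty. Let $w\in S_x$ be extreme in a direction perpendicular to $yz$. An open quarter-disc of radius $\rho/16$ at $w$, inside the strip, is also empty. The total area is $(1+2^{-10})\pi\rho^2$. A union bound over $y,z,w$ in $B(X_1,9r)$ gives probability $O(\lambda^3e^{-(1+2^{-10})\lambda})$.

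\step{Case 3 (both $d_x>8r$).} Both components cross the circles about $X_1$ with radii $2r,3r,\dots,6r$. Put $S=S_{X_1}$. Each circle has a point within $0.51r$ of $S$. It also has a point within $0.51r$ of the other component, hence at distance at least $0.48r$ from $S$. By continuity, it has a point whose distance from $S$ lies in $[0.48r,0.51r]$. That point is at distance at least $0.48r$ from every vertex. Moving these five points to a fixed $r/200$-net gives five disjoint empty discs of radius $0.47r$. There are $O(1)$ choices, and the total area exceeds $1.1\pi r^2$. The probability is $O(e^{-1.1\lambda})$.

\smallskip
Let $\cW$ be the event that one of the empty regions above exists. Take a patch consisting of one square that contains $B(X_1,20r)$. Here $|\xi|-2$ is binomial with mean $O(\lambda)$, so $\ex(e^{|\xi|};\,|\xi|>\lambda^{3/2})=o(e^{-\lambda})$. By Lemma~\ref{lem:patch},
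\[
\pr(\cW\wedge\cC\mid X_1,X_2)\le(1+o(1))f\,\ex\big(1_\cW\,e^{|\xi|/\lambda^2}\mid X_1,X_2\big)=o(e^{-\lambda}f).
\]
Multiply by the unconditional expected number of pairs with length in $(\rho,r]$, which is $O(n\gamma)$.
\end{proof}

\begin{prop}\label{prop:dense}
Assume that $\lambda\to\infty$, $\gamma=O(1)$ and $\mu\gamma=O(1)$. For the intersection and the shrinking, assume also that $\gamma\to0$. Then
\[
\pr(\cD'\mid\cC)\sim1-e^{-b},\qquad\text{where } b=\mu\,\ex(1-e^{-nq_1})=\Theta(\mu\gamma).
\]
\end{prop}

\begin{proof}
We show that the factorial moments satisfy
\begin{equation}\label{eq:fact}
\ex_\cC[N]_k=b^k+o(b)\qquad\text{for each fixed }k\ge1 .
\end{equation}
This gives $\pr(N>0\mid\cC)\sim1-e^{-b}$, by the Bonferroni inequalities if $b\to0$ and by Poisson convergence otherwise. Lemma~\ref{lem:big} then completes the proof.

Fix $(X_i,V_i)$ for $i\le k$. Let $H_i$ be the set of values of $(X,V)$ that make another vertex adjacent to $i$ in $G'$, and let $h_i$ be its probability. Let $Q_i$ be the set of values giving adjacency in $G$ but not in $G'$. For the two walks $h_i=\pi r^2$, and otherwise $h_i=\pi r^2-q_i$. In all cases $(1-h_i)^n\sim e^{-\lambda}$.

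Link any two of $X_1,\dots,X_k$ that are within distance $100r$, and suppose that this gives $j$ clusters. Choose a patch that contains all discs $B(X_i,10r)$ and has some $X_i$ in each square. To do so, start with one square per disc, and repeatedly replace two squares closer than $10r$ by a square covering both.

Suppose that $G$ is connected and that $1,\dots,k$ are isolated in $G'$. Then the following event $\cE$ holds: the other $n-k$ vertices avoid $\bigcup_iH_i$, and for each cluster some other vertex lies in the union of its sets $Q_i$. These $j$ unions are disjoint, and each has probability $O(\gamma/n)$. The event $\cE$ depends only on the vertices in the patch.

Given $\cE$, reveal the least label in each of the $j$ unions. The remaining vertices are then independent. Each is conditioned only to avoid a set of values whose positions lie in $\bigcup_iB(X_i,r+2s)$. So $|\xi|-k-j$ is dominated by a binomial variable with mean $O(\lambda)$, and Lemma~\ref{lem:patch} gives $\pr(\cC\mid\cE)\le(1+o(1))f$.

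\step{Case 1 ($j<k$).} Isolated vertices of $G'$ are at mutual distance more than $\rho$. So $\bigcup_iB(X_i,\rho)$ has area at least $(j+\frac12)\pi\rho^2$, and $\pr(\cE)=O(e^{-(j+1/2)\lambda}\gamma^j)$. There are $j$ clusters with probability $O(r^{2(k-j)})$. The contribution to $\ex_\cC[N]_k$ is
\[
O\big(n^kr^{2(k-j)}e^{-(j+1/2)\lambda}\gamma^j\big)=O\big((\mu\gamma)^j\lambda^{k-j}e^{-\lambda/2}\big)=o(b).
\]

\step{Case 2 ($j=k$).} Now $\cE$ implies that $1,\dots,k$ are isolated in $G'$. Given $\cE$, a.a.s.\ $|\xi|\le2n\,\ar R$ and every cell of the patch disjoint from $\bigcup_iB(X_i,r+2s)$ is occupied. Each vertex of $\xi$ other than $1,\dots,k$ lies outside $\bigcup_iB(X_i,\rho)$, so it is adjacent to a point in such a cell. Each of $1,\dots,k$ has a neighbour in $G$. Thus $\xi$ is a.a.s.\ good, and $\pr(\cC\mid\cE)\sim f$. The sets $H_i$ and $Q_i$ are all disjoint, so
\[
\pr(\cE)\sim\Big(1-\sum_ih_i\Big)^n\prod_i(1-e^{-nq_i}).
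\]
This follows from the Poisson limit if $\gamma=\Theta(1)$, and from the leading multinomial term if $\gamma\to0$. The first factor is at most $(1+o(1))e^{-k\lambda}$, with asymptotic equality if $k=1$ or $\lambda=O(\log n)$. The latter holds whenever $b$ is bounded away from $0$. So this case contributes $b^k+o(b)$, which proves \eqref{eq:fact}.
\end{proof}

We now treat short steps with $\lambda=O(1)$. From here on, put
\[
\nu=n|I'(\lambda)| .
\]
By Theorem~\ref{thm:static}, if $\lambda=O(1)$ then $\nu=\Theta(n/\lambda)$ and $\nu\gamma=\Theta(ns/r)$.

\begin{prop}\label{prop:sparse}
If $\lambda=O(1)$ and $\nu\gamma=O(1)$, then $\pr(\cD'\mid\cC)\sim1-e^{-\nu nq}$ for each perturbation.
\end{prop}

\begin{proof}
Put $u=s/r=O(1/n)$, and measure lengths in units of $r$. Fix $\epsilon$ and use the clean pairs of Section~\ref{sec:static}. Only pairs with length in $[1-2u,1+2u]$ can differ between $G$ and $G'$. By \eqref{eq:unclean}, given $\cC$, all of them are clean except with probability $O(\epsilon nu)$.

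Let $\Delta$ be the set of clean pairs that change state. Clean pairs are disjoint. So, given $\cF$ and all states in $G$, they belong to $\Delta$ independently, each with probability at most $Ku/\epsilon$. By isotropy, this probability for an open pair is exactly
\[
p_-=\frac q{\pi r^2(2\epsilon-\epsilon^2)} .
\]
By Lemma~\ref{lem:amb},
\[
\pr(\Delta\text{ is ambiguous}\mid\cC)\le\sum_{k\ge2}\Big(\frac{Ku}\epsilon\Big)^k\frac{K(3n)^k}{(k-2)!\,\log n}=o(nu).
\]
If $G$ is connected and $\Delta$ is not ambiguous, then the unique minimal subset of $\Delta$ consists of the bridges of $G$ in $\Delta$. In that case, changing all states in $\Delta$ disconnects the graph exactly when $\Delta$ contains a bridge. Hence
\begin{equation}\label{eq:univ}
\pr(\cD'\mid\cC)=\ex_\cC\big(1-(1-p_-)^Y\big)+O(\epsilon nu)+o(nu).
\end{equation}

Apply this first to a shrinking from $r$ to $(1-h)r$, with $h=o(1/n)$. Then $np_-\to0$ and $p_-\sim h/(\epsilon-\epsilon^2/2)$. Using \eqref{eq:Y} and letting $\epsilon\to0$, we obtain
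\begin{equation}\label{eq:deriv}
\log f(r)-\log f((1-h)r)\sim2\lambda|I'(\lambda)|\,nh=2\lambda\nu h .
\end{equation}
This holds along every sequence of radii for which $\lambda$ has a given finite limit. It therefore holds uniformly over the steps of a fine subdivision of $[(1-h)r,r]$. Summing over these steps extends \eqref{eq:deriv} to all $h=O(1/n)$.

Finally, given any perturbation, choose $h$ so that the shrinking to $(1-h)r$ has the same value of $q$. Then $h=\Theta(u)$ and $2\lambda h\sim nq$. By \eqref{eq:univ}, the two probabilities of disconnection differ by $O(\epsilon nu)+o(nu)$ for every $\epsilon$, hence by $o(nu)$. The claim follows from \eqref{eq:deriv}, since $1-e^{-\nu nq}=\Theta(nu)$.
\end{proof}

The two ranges of $\lambda$ fit together as follows.

\begin{cor}\label{cor:match}
As $x\to\infty$, we have $I(x)\sim|I'(x)|\sim e^{-x}$. For every $r=o(1)$, we have $-\log f\sim nI(\lambda)$.
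\end{cor}

\begin{proof}
Let $\lambda\to\infty$, and put $r_1=100(r+\sqrt{\log n/n})$. A union bound over empty cells gives $-\log f(r_1)=o(\mu(r))$, and clearly $\mu(r_1)=o(\mu(r))$. Divide $[r,r_1]$ into steps so short that each corresponding shrinking has $\gamma\le1/n$. Proposition~\ref{prop:dense} holds along every sequence of such steps $[x-h,x]$. So, uniformly over the steps,
\[
\log f(x)-\log f(x-h)\sim2\pi xhn\,\mu(x)\sim\mu(x-h)-\mu(x).
\]
Summing gives $-\log f\sim\mu$ whenever $\lambda\to\infty$.

Now let $x_j\to\infty$, and consider the walk with $\lambda=x_j$ and $\gamma=n^{-2}$. By Theorem~\ref{thm:static} and Proposition~\ref{prop:sparse}, we can choose $n=n_j$ growing so fast that $r\to0$, $-\log f\sim nI(x_j)$ and $\pr(\cD'\mid\cC)\sim n|I'(x_j)|\gamma$. Along the same sequence, $-\log f\sim ne^{-x_j}$, and $\pr(\cD'\mid\cC)\sim ne^{-x_j}\gamma$ by Proposition~\ref{prop:dense}. This proves the first claim. The second follows for $\lambda\to\infty$, and for $\lambda=O(1)$ it is part of Theorem~\ref{thm:static}.
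\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $r=o(1)$ and $s$ be positive, and let $m\ge1$. With $I$ as in \eqref{eq:I}, put
\[
\beta=n|I'(\lambda)|\,\big(1-e^{-8srn/\pi}\big).
\]
Then
\[
\ex L(\cC)\sim\frac1{1-e^{-\beta}},\qquad
\ex L(\cD)\sim\frac{1/f-1}{1-e^{-\beta}},\qquad
\log(1/f)\sim nI(\lambda).
\]
In particular,
\[
\ex L(\cC)\sim
\begin{cases}
\big[1-\exp\big(-\mu(1-e^{-8srn/\pi})\big)\big]^{-1}&\text{if }nr^2\to\infty,\\[3pt]
\big[1-\exp\big(-8sn/(\pi^2r)\big)\big]^{-1}&\text{if }nr^2\to0.
\end{cases}
\]
If $\mu=O(1)$, then $\ex L(\cD)\sim(e^\mu-1)\,\ex L(\cC)$. If $\mu\to0$, then $\ex L(\cD)\sim1/(1-e^{-8srn/\pi})$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:kac} and Corollary~\ref{cor:match}, it suffices to show that $\pr_s(\cD'\mid\cC)\sim1-e^{-\beta}$. The special cases then follow from the asymptotics of $I$ and $I'$ at $0$ and $\infty$. Recall that $\beta=\nu(1-e^{-\gamma})$, and that $\nu\sim\mu$ if $\lambda\to\infty$. Along subsequences, there are three cases.

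\step{Case 1 ($\gamma=O(1)$ and $\nu\gamma=O(1)$).} If $\lambda\to\infty$, use Proposition~\ref{prop:dense} and \eqref{eq:q}. If $\lambda=O(1)$, then $\gamma\to0$ and $\beta\sim\nu nq$, so Proposition~\ref{prop:sparse} applies.

\step{Case 2 ($\nu\to\infty$ and $\nu\gamma\to\infty$).} Here $\beta\to\infty$. Fix $M>0$, and let $s_0$ be the step for which $\nu\gamma=M$. Eventually $s_0\le s$. Lemma~\ref{lem:fourier}, the two propositions for the lazy walk, and \eqref{eq:q} give
\[
\pr_s(\cC'\mid\cC)\le\pr^*_{s_0}(\cC'\mid\cC)\le e^{-M/4}+o(1).
\]
Since $M$ is arbitrary, $\pr_s(\cD'\mid\cC)\to1$.

\step{Case 3 ($\nu=O(1)$ and $\gamma\to\infty$).} Here $\lambda\to\infty$, $\beta\sim\mu=O(1)$ and $1-f\sim1-e^{-\mu}$. Fix $M>0$, and let $s_0$ be the step for which $\gamma=M$. Proposition~\ref{prop:dense} applies to the lazy walk, with $b\ge\mu(1-e^{-M/4})$. By Lemma~\ref{lem:fourier},
\[
|\pr_s(\cD'\mid\cC)-(1-f)|\le(1-f)-\pr^*_{s_0}(\cD'\mid\cC)\le\mu e^{-M/4}+o(\mu).
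\]
Since $M$ is arbitrary, $\pr_s(\cD'\mid\cC)\sim1-e^{-\mu}\sim1-e^{-\beta}$.
\end{proof}

Below the critical window, the same estimates give the law of a connectivity period, provided that it typically ends before the next change of direction.

\begin{cor}\label{cor:law}
If $\mu\to\infty$ and $m/\ex L(\cC)\to\infty$, then $\pr(L(\cC)>t)=e^{-\beta t}+o(1)$, uniformly over integers $t\ge0$.
\end{cor}

\begin{proof}
If $\beta\to\infty$, the claim follows from $\ex L(\cC)\to1$. So let $\beta=O(1)$. Since $\nu\to\infty$, we have $\beta\sim\nu\gamma$. Take $1\le t=O(1/\beta)$. Then $t=o(m)$, $t\gamma\to0$ and $ts=o(r)$.

With probability $1-o(1)$, independently of $\cC_0$, no direction changes between times $0$ and $t$. Distances are convex along straight motions, so every intermediate graph then contains $G_0\cap G_t$. Hence, up to $o(1)$, $F(t)$ lies between the values of $\pr(\cC'\mid\cC)$ for the intersection and for the walk, both with step $ts$. By Propositions~\ref{prop:dense} and~\ref{prop:sparse}, $F(t)=e^{-\beta t}+o(1)$.

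If $\beta=\Theta(1)$, Lemma~\ref{lem:kac} gives the claim for each fixed $t$. If $\beta\to0$, take $t=\lfloor x/\beta\rfloor$ with $x>0$ fixed. By Lemma~\ref{lem:kac}, $F(t)-F(t+1)$ is non-increasing in $t$. So it lies between its averages over the preceding and the following $\lfloor\delta/\beta\rfloor$ steps. Letting $\delta\to0$ gives $F(t)-F(t+1)\sim\beta e^{-x}$, and hence $\pr(L(\cC)>t)\to e^{-x}$. In both cases, monotonicity in $t$ makes the convergence uniform.
\end{proof}

\section{Conclusion}

We have determined the expected length of a connectivity period in the Random Walk model for all $r=o(1)$, $s$ and $m$. The governing quantity is the logarithmic derivative of the probability of connectivity. It reduces to the expected number of isolated vertices when the average degree diverges.

Two parts of the answer are not explicit. For constant average degree, $I$ is defined by a limit, and we have no closed form for it. For $\mu\to\infty$, the formula for $\ex L(\cD)$ contains the static probability $f$, which we evaluate only on the logarithmic scale. We also leave open the law of $L(\cD)$, and that of $L(\cC)$ outside the range of Corollary~\ref{cor:law}.

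\end{document}
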